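\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Lfk}{\mathcal{L}_{f,\kappa}}
\newcommand{\gfk}{g_{f,\kappa}}

\title{An elementary proof of the sparsity of Fourier mass\\ for pulsed diffusions near cat maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blumenthal and Huynh studied a randomly driven passive scalar that is alternately diffused and advected by a small perturbation of a hyperbolic cat map. They showed that Batchelor's law holds when summed over balls or over exponential shells, but fails mode by mode: the Fourier mass avoids whole sectors and, below a critical wavenumber, sits on one geometric sequence of modes.

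We give a short, self-contained proof of these results. A layer-cake inequality and integration by parts show that a single step of the evolution strictly contracts a weighted Fourier norm, uniformly in the diffusivity. No spectral theory or Littlewood--Paley decomposition is needed. Localization and the shell law then follow from a telescoping sum.
\end{abstract}

\section{Introduction}\label{sec:intro}

Consider a scalar $g$ on the torus $\T^d=\R^d/\Z^d$ solving
\begin{equation}\label{eq:pde}
\partial_t g+v\cdot\nabla g=\kappa\Delta g+F,
\end{equation}
where the velocity $v$ is smooth and incompressible, the source $F$ acts at large scales, and the diffusivity $\kappa>0$ is small. If the flow stretches exponentially, the mass supplied by $F$ travels to high wavenumbers and is dissipated near $|k|=\kappa^{-1/2}$. Batchelor \cite{Bat} predicted the resulting stationary spectrum. In mode-wise form, his law reads
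\begin{equation}\label{eq:modewise}
\E|\hat g(k)|^2\approx|k|^{-d},\qquad 1\ll|k|\ll\kappa^{-1/2}.
\end{equation}
Summing over $|k|\le N$ gives the weaker \emph{cumulative law}, that this ball carries mass $\approx\log N$. Bedrossian, Blumenthal and Punshon-Smith \cite{BBPS} proved the cumulative law for a class of random velocity fields.

Blumenthal and Huynh \cite{BH} found discrete-time models of \eqref{eq:pde} in which the cumulative law holds and \eqref{eq:modewise} fails by a wide margin. The purpose of this paper is to give a simpler proof of their main results.

\subsection{Statement of results}

Let $A$ be an integer $2\times2$ matrix with determinant $\pm1$ and eigenvalues of moduli $\lambda>1$ and $\lambda^{-1}$. Let $f_A(x)=Ax \bmod 1$ be the associated cat map, and let
\[
f(x)=Ax+u(x)\bmod 1,\qquad u\in C^\infty(\T^2;\R^2),
\]
be a volume-preserving diffeomorphism of $\T^2$. Throughout, we assume that
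\[
d_{C^\infty}(f,f_A):=\sum_{m\ge0}2^{-m}\frac{\|u\|_{C^m}}{1+\|u\|_{C^m}}\le\epsilon\le 1 .
\]
For $\kappa\ge0$, put $\Lc_f\varphi=\varphi\circ f^{-1}$ and $\Lfk=e^{\kappa\Delta}\Lc_f$. The \emph{pulsed diffusion} is the Markov chain
\begin{equation}\label{eq:chain}
g_{n+1}=\Lfk\, g_n+\omega_{n+1}b
\end{equation}
on the space $L^2_0$ of complex mean-zero $L^2$ functions. Here $b$ is smooth, with mean zero and unit $L^2$ norm, and the $\omega_n$ are IID real random variables with mean $0$ and variance $1$. For $\kappa>0$ the chain has a unique stationary law (Lemma~\ref{lem:stat}), and $\gfk$ denotes a random scalar with this law.

We write $e_k(x)=e^{2\pi i k\cdot x}$ and $\|\cdot\|$ for the $L^2$ norm. The projection onto the modes in a set $S$ is $\Pi_S$, and $\Pi_{\le N}$, $\Pi_{[R,R']}$, etc.\ refer to conditions on $|k|$. Constants, and the meaning of ``$\epsilon$ small'', may depend on $A$, $b$ and the parameters fixed at the start of each statement. They never depend on $f,\epsilon,\kappa$, time, wavenumbers or radii.

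\begin{example}\label{ex:cat}
Let $b=e_{k_0}$ with $k_0\neq0$, and put $k_n=(A^{-T})^nk_0$. If $f=f_A$, then
\[
\Lfk^n b=e^{-4\pi^2\kappa(|k_1|^2+\dots+|k_n|^2)}\,e_{k_n}.
\]
The stationary scalar is therefore supported on the \emph{pulses} $k_n$. Their lengths grow like $\lambda^n$, and their directions approach the contracting eigenline $E$ of $A^T$.
\end{example}

The following four statements are Proposition~1.2 and Theorems~1.3--1.5 of \cite{BH}, with explicit exponents. They say how much of Example~\ref{ex:cat} survives perturbation. We begin with the cumulative law.

\begin{proposition}[Cumulative law]\label{prop:cum}
Fix $\gamma\in(0,\log\lambda)$, and write $\Lambda=\log\sup_x|(Df_x)^{-1}|$. For $\epsilon$ small, $\kappa\in(0,1]$ and $1\le N\le\kappa^{-1/2}$,
\[
\frac{\log N}{\Lambda}-C\le\E\|\Pi_{\le N}\gfk\|^2\le\frac{\log N}{\gamma}+C,
\qquad
\E\|\Pi_{\ge\kappa^{-1/2}}\gfk\|^2\le2 .
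\]
\end{proposition}

Away from $E$, the spectrum is far smaller than \eqref{eq:modewise} predicts.

\begin{theorem}[Angular sparsity]\label{thm:sector}
Fix $p>0$ and $\vartheta\in(0,\pi/2)$. For $\epsilon$ small and all $\kappa>0$,
\[
\sum_{k\ne0,\ \angle(k,E)\ge\vartheta}|k|^{2p}\,\E|\hat g_{f,\kappa}(k)|^2\le C .
\]
In particular, $\E|\hat g_{f,\kappa}(k)|^2\le C|k|^{-2p}$ whenever $\angle(k,E)\ge\vartheta$.
\end{theorem}

In the next two theorems, $b=e_{k_0}$ and $k_n$ are as in Example~\ref{ex:cat}, and $\eta=\max\{\epsilon,\kappa\}$.

\begin{theorem}[Pulse localization]\label{thm:pulse}
Fix $\delta\in(0,\frac14)$ and $\zeta\in(0,\frac12-2\delta)$. For $\epsilon$ small and $\kappa\in(0,1]$,
\[
\E\sum_{\substack{k\notin\{k_0,k_1,\dots\}\\ |k|\le\eta^{-\zeta}}}|\hat g_{f,\kappa}(k)|^2\le C\eta^{\delta}.
\]
\end{theorem}

\begin{theorem}[Exponential shell law]\label{thm:shell}
Fix $\zeta\in(0,\frac12)$. For $\epsilon$ small, $\kappa\in(0,1]$, and all $L>1$ and $\ell\ge0$ with $L^{\ell+1}\le\eta^{-\zeta}$,
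\[
\E\|\Pi_{[L^\ell,L^{\ell+1}]}\,\gfk\|^2=\frac{\log L}{\log\lambda}+O(1).
\]
The error is bounded independently of $L,\ell,\epsilon$ and $\kappa$.
\end{theorem}

No exponent $\zeta>\frac12$ is possible in Theorem~\ref{thm:shell}. Remark~\ref{rmk:range} explains this, and compares our range of shells with the one printed in \cite{BH}.

\subsection{Discussion and earlier work}

The proof of angular sparsity in \cite{BH} starts from a Lasota--Yorke inequality for the iterates of $\Lfk$, obtained from a Littlewood--Paley decomposition and a stochastic representation of the heat kernel. It then uses Hennion's theorem, a computation of the unperturbed spectrum, and the perturbation theory of Keller and Liverani \cite{KL}. We replace all of this by a bound on the norm of one step (Theorem~\ref{thm:contract}). For localization and the shell law, \cite{BH} also tracks the mean and variance of the Fourier distribution of $\Lfk^nb$. We instead compare $\Lfk^nb$ with $e_{k_n}$ directly in $L^2$.

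Several ingredients are borrowed. Our norm is an equivalent form of the one in \cite{BH}. Polynomial weights on cones go back to Baladi and Tsujii \cite{BT}, as does the idea of separating the Fourier transitions allowed by hyperbolicity from those controlled by non-stationary phase. Closest to our argument is that of Faure and Roy \cite{FR}, who bound individual Fourier matrix entries for \emph{analytic} perturbations of cat maps and treat diffusion as a diagonal multiplier. Their exponential weights make the whole weighted matrix summable. Polynomial weights, which suit smooth maps, do not. Lemma~\ref{lem:layer} removes this obstacle, since it uses no information about the allowed transitions beyond the fact that $\Lfk$ contracts $L^2$. Its proof uses a device familiar from Marcinkiewicz interpolation: the input is split at a level that depends on the level at which the output is measured. Our deduction of the cumulative law from mixing is that of \cite{BBPS}, as adapted in \cite{BH}.

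Pulsed diffusions with cat maps were studied earlier by Feng and Iyer \cite{FI}. In continuous time, Cooperman and Rowan \cite{CR} prove a form of Batchelor's law on annuli of constant width, and Liss and Mattingly \cite{LM} prove a cumulative law with a deterministic source. Blumenthal and Cooperman \cite{BC} obtain angular sparsity for strong random alternating shears at $\kappa=0$. These three papers concern different models.

\subsection*{Plan for the paper}

Section~\ref{sec:background} constructs $\gfk$ and reduces Proposition~\ref{prop:cum} to a mixing estimate. Section~\ref{sec:sector} proves the one-step contraction, which gives both that estimate and Theorem~\ref{thm:sector}. Theorems~\ref{thm:pulse} and~\ref{thm:shell} are proved in Section~\ref{sec:pulse}. No result from the literature is assumed.

\section{Background}\label{sec:background}

\noindent{\bf Notation.} We write $a\lesssim a'$ for $a\le Ca'$, and $a\approx a'$ if $a\lesssim a'\lesssim a$. Put $\Z^2_*=\Z^2\setminus\{0\}$, and identify $L^2_0$ with $\ell^2(\Z^2_*)$ by Parseval's identity. Let $\|\varphi\|_{H^s}^2=\sum_{k\in\Z^2_*}|k|^{2s}|\hat\varphi(k)|^2$, and set
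\[
\varphi_n=\Lfk^n b .
\]

\noindent{\bf Setup.} Since $f$ preserves volume, $\Lc_f$ is unitary on $L^2_0$. The operator $e^{\kappa\Delta}$ multiplies the $k$-th Fourier coefficient by $e^{-4\pi^2\kappa|k|^2}$. Hence $\Lfk$ has norm at most $e^{-4\pi^2\kappa}\le1$ on $L^2_0$. The closeness of $f$ to $f_A$ is used only through the bound $\|u\|_{C^m}\le2^{m+1}\epsilon$, which holds when $\epsilon\le2^{-m-1}$.

\subsection{The stationary scalar}

\begin{lemma}\label{lem:stat}
For $\kappa>0$, the chain \eqref{eq:chain} has a unique stationary law on $L^2_0$, that of $\gfk=\sum_{n\ge0}\omega_{n+1}\varphi_n$. Moreover,
\begin{equation}\label{eq:iso}
\E|\hat g_{f,\kappa}(k)|^2=\sum_{n\ge0}|\hat\varphi_n(k)|^2\qquad\text{for all }k.
\end{equation}
\end{lemma}

\begin{proof}
As $\|\varphi_n\|\le e^{-4\pi^2\kappa n}$, the series converges almost surely and in mean square. Its law is stationary, by a shift of the index. For any initial condition,
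\[
g_n=\Lfk^ng_0+\sum_{i<n}\omega_{n-i}\varphi_i .
\]
The first term tends to $0$, and the second has the law of a partial sum of the series. So $g_n\to\gfk$ in law, which gives uniqueness. Orthonormality of the $\omega_n$ gives \eqref{eq:iso}.
\end{proof}

\subsection{Proof of the cumulative law}

Corollary~\ref{cor:mix} below states that for fixed $\gamma\in(0,\log\lambda)$ and $\epsilon$ small,
\begin{equation}\label{eq:mix}
\|\Pi_{\le R}\,\varphi_n\|\lesssim Re^{-\gamma n}\qquad\text{for all }R\ge1,\ n\ge0,\ \kappa\ge0 .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:cum} assuming \eqref{eq:mix}]
By \eqref{eq:iso}, $\E\|\Pi_{\le N}\gfk\|^2=\sum_n\|\Pi_{\le N}\varphi_n\|^2$. For the upper bound, estimate the terms with $n\le\gamma^{-1}\log N$ by $1$ and the others by \eqref{eq:mix}.

The mass dissipated in step $n$ is
\[
d_n:=\|\varphi_n\|^2-\|\varphi_{n+1}\|^2
=\sum_k\big(1-e^{-8\pi^2\kappa|k|^2}\big)|\widehat{\Lc_f\varphi_n}(k)|^2
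=\sum_k\big(e^{8\pi^2\kappa|k|^2}-1\big)|\hat\varphi_{n+1}(k)|^2 .
\]
The last expression is at least $\|\Pi_{\ge\kappa^{-1/2}}\varphi_{n+1}\|^2$, and $\sum_nd_n\le1$. Adding the contribution of $\varphi_0$ gives $\E\|\Pi_{\ge\kappa^{-1/2}}\gfk\|^2\le2$.

For the lower bound, note that $\Lambda\approx1$ for $\epsilon$ small, because $|A^{-1}|\ge\lambda>1$. The chain rule gives $\|\Lc_f\psi\|_{H^1}\le e^{\Lambda}\|\psi\|_{H^1}$, so $\|\varphi_n\|_{H^1}\lesssim e^{\Lambda n}$ and $d_n\le8\pi^2\kappa\|\Lc_f\varphi_n\|_{H^1}^2\lesssim\kappa e^{2\Lambda n}$. Since $\kappa\le N^{-2}$,
\[
1-\|\Pi_{\le N}\varphi_n\|^2=\sum_{i<n}d_i+\|\Pi_{>N}\varphi_n\|^2\lesssim N^{-2}e^{2\Lambda n}.
\]
The right side has bounded sum over $0\le n\le\Lambda^{-1}\log N$, and the lower bound follows.
\end{proof}

\section{Angular sparsity from a one-step contraction}\label{sec:sector}

\subsection{The weighted norm}

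Let $v^u,v^s$ be expanding and contracting eigenvectors of $A^T$, so that $E=\R v^s$. For $k=k^uv^u+k^sv^s\in\R^2$, put
\[
[k]=\max\{|k^u|,|k^s|\},\qquad \Cc=\{k:|k^s|\le|k^u|\}.
\]
Then $[k]\approx|k|$. Given $\vartheta$, take $v^s$ long enough that $\Cc$ contains every $k$ with $\angle(k,E)\ge\vartheta$. Next shorten both vectors by a common factor, which does not change $\Cc$, so that $[k]\ge\lambda$ on $\Z^2_*$. For $k\in\Z^2_*$ and $p>0$, define
\[
W(k)=\begin{cases}[k]&\text{if }k\in\Cc,\\ [k]^{-1}&\text{if }k\notin\Cc,\end{cases}
\qquad\qquad
\|\varphi\|_{(p)}^2=\sum_{k\in\Z^2_*}W(k)^{2p}|\hat\varphi(k)|^2 .
\]
Note that $|k|^{-1}\lesssim W(k)\lesssim|k|$. In particular, $\|b\|_{(p)}<\infty$.

\begin{theorem}\label{thm:contract}
Fix $p>0$ and $r\in(\lambda^{-p},1)$. For $\epsilon$ small, all $\kappa\ge0$ and all $\varphi\in L^2_0$,
\[
\|\Lfk\varphi\|_{(p)}\le r\|\varphi\|_{(p)} .
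\]
\end{theorem}

The proof is in Section~\ref{subsec:proofs}. We first draw the consequences.

\begin{corollary}\label{cor:mix}
The mixing estimate \eqref{eq:mix} holds.
\end{corollary}

\begin{proof}
With $p=1$ and $r=e^{-\gamma}$, we get $\|\Pi_{\le R}\varphi_n\|\le R\|\varphi_n\|_{H^{-1}}\lesssim R\|\varphi_n\|_{(1)}\le Re^{-\gamma n}\|b\|_{(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sector} assuming Theorem~\ref{thm:contract}]
Fix $r\in(\lambda^{-p},1)$. By \eqref{eq:iso},
\[
\sum_{k\in\Cc\cap\Z^2_*}|k|^{2p}\,\E|\hat g_{f,\kappa}(k)|^2\lesssim\sum_{n\ge0}\|\varphi_n\|_{(p)}^2\le\frac{\|b\|_{(p)}^2}{1-r^2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:contract}}\label{subsec:proofs}

The first lemma bounds an $\ell^2$ contraction in a weighted norm, using only those matrix entries that fail to reduce the weight by a given factor.

\begin{lemma}[Layer-cake bound]\label{lem:layer}
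Let $I$ be countable, and let $T$ be an operator of norm at most $1$ on $\ell^2(I)$, with matrix $(T_{jk})$. Given weights $w_k>0$ and a number $\rho>0$, put
\[
\|x\|_w^2=\sum_kw_k^2|x_k|^2,\qquad
H^2=\sum_{j,k\,:\ w_j>\rho w_k}\Big(\frac{w_j}{w_k}\Big)^2|T_{jk}|^2 .
\]
Then $\|Tx\|_w\le(\rho+H)\|x\|_w$ for every $x\in\ell^2(I)$.
\end{lemma}

\begin{proof}
For $t>0$, let $P_t$ be the projection onto the coordinates $k$ with $w_k>t$. By Tonelli's theorem,
\begin{equation}\label{eq:cake}
\|x\|_w^2=\int_0^\infty\|P_tx\|^2\,2t\,dt .
\end{equation}
Define
\[
y_j=\sum_{k\,:\ w_j>\rho w_k}|T_{jk}|\,|x_k| .
\]
The Cauchy--Schwarz inequality gives $\|y\|_w\le H\|x\|_w$.

Fix $t$ and split $x=P_{t/\rho}x+x'$. If $w_j>t$ and $x'_k\ne0$, then $w_j>t\ge\rho w_k$. Hence $|(Tx')_j|\le y_j$ whenever $w_j>t$. Since $T$ is a contraction,
\[
\|P_tTx\|\le\|TP_{t/\rho}x\|+\|P_tTx'\|\le\|P_{t/\rho}x\|+\|P_ty\| .
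\]
Take the norm of both sides in $L^2((0,\infty),2t\,dt)$. By \eqref{eq:cake} and a rescaling of $t$, the result is $\|Tx\|_w\le\rho\|x\|_w+\|y\|_w$.
\end{proof}

The unperturbed map sends the mode $k=A^Tj$ to the mode $j$. The next lemma shows that every transition $k\to j$ close to this one reduces $W$.

\begin{lemma}\label{lem:weight}
Fix $\nu\in(1,\lambda)$. There is $c>0$ such that for all $j,k\in\Z^2_*$,
\[
W(k)<\nu W(j)\quad\Longrightarrow\quad|k-A^Tj|\ge c\,(|j|+|k|).
\]
\end{lemma}

\begin{proof}
Let $\xi=k-A^Tj$ and $\sigma=\nu^{-1}-\lambda^{-1}$, so that $0<\sigma\le\lambda-\nu$. Suppose that $[\xi]\le\sigma[j]$. Then
\[
|k^s|\le\lambda^{-1}|j^s|+\sigma[j]\le\nu^{-1}[j],\qquad |k^u|\ge\lambda|j^u|-\sigma[j].
\]
There are three cases.
\begin{itemize}
\item If $j\in\Cc$, then $|k^u|\ge\nu[j]>|k^s|$. So $k\in\Cc$ and $W(k)=|k^u|\ge\nu W(j)$.
\item If $j\notin\Cc$ and $k\notin\Cc$, then $W(k)=|k^s|^{-1}\ge\nu[j]^{-1}=\nu W(j)$.
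\item If $j\notin\Cc$ and $k\in\Cc$, then $W(j)\le1$ and $W(k)\ge\lambda\ge\nu W(j)$.
\end{itemize}
Thus $W(k)<\nu W(j)$ forces $[\xi]>\sigma[j]$. Then $|j|\lesssim|\xi|$, and also $|k|\le|\xi|+|A^Tj|\lesssim|\xi|$.
\end{proof}

All other transitions have amplitudes that are $O(\epsilon)$ and decay rapidly.

\begin{lemma}[Non-stationary phase]\label{lem:phase}
Fix $c>0$ and an integer $m\ge1$. For $\epsilon$ small, $\kappa\ge0$, and $j,k\in\Z^2_*$ with $|k-A^Tj|\ge c\,(|j|+|k|)$,
\[
|\langle\Lfk e_k,e_j\rangle|\lesssim\epsilon\,(|j|+|k|)^{-m}.
\]
\end{lemma}

\begin{proof}
Diffusion multiplies this entry by $e^{-4\pi^2\kappa|j|^2}\le1$, so we may take $\kappa=0$. Put $\xi=k-A^Tj$. As $f$ preserves volume,
\[
\langle\Lc_fe_k,e_j\rangle=\langle e_k,e_j\circ f\rangle=\int_{\T^2}e^{2\pi iG(x)}\,dx,\qquad G(x)=\xi\cdot x-j\cdot u(x).
\]
Let $\partial$ be the derivative in the unit direction $\xi/|\xi|$. Then $\partial G=|\xi|(1-z)$, where $z=|\xi|^{-1}j\cdot\partial u$. Since $|j|\le|\xi|/c$, we have $\|z\|_{C^m}\lesssim\|u\|_{C^{m+1}}\lesssim\epsilon$. For $\epsilon$ small, the function $a=(1-z)^{-1}$ therefore satisfies $\|a-1\|_{C^m}\lesssim\epsilon$.

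Both $a$ and $e^{2\pi iG}$ are periodic, and $e^{2\pi iG}=(2\pi i|\xi|)^{-1}a\,\partial e^{2\pi iG}$. Integrating by parts $m$ times gives
\[
\int_{\T^2}e^{2\pi iG}\,dx=(-2\pi i|\xi|)^{-m}\int_{\T^2}e^{2\pi iG}\,D^m1\,dx,\qquad D\psi:=\partial(a\psi).
\]
By the product rule, $\|D\psi\|_{C^{l-1}}\lesssim\|\psi\|_{C^l}$ for $1\le l\le m$. Since $D1=\partial a$, it follows that $\|D^m1\|_{C^0}\lesssim\|\partial a\|_{C^{m-1}}\lesssim\epsilon$. The integral is thus $O(\epsilon|\xi|^{-m})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:contract}]
Choose $\nu\in(1,\lambda)$ with $\nu^{-p}<r$, and an integer $m>2p+2$. Apply Lemma~\ref{lem:layer} with
\[
I=\Z^2_*,\qquad T_{jk}=\langle\Lfk e_k,e_j\rangle,\qquad w_k=W(k)^p,\qquad\rho=\nu^{-p}.
\]
The pairs that contribute to $H$ are those with $W(k)<\nu W(j)$. By Lemmas~\ref{lem:weight} and~\ref{lem:phase}, they satisfy $|T_{jk}|\lesssim\epsilon(|j|+|k|)^{-m}$. Also $w_j/w_k\lesssim|j|^p|k|^p\le(|j|+|k|)^{2p}$. Therefore
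\[
H^2\lesssim\epsilon^2\sum_{j,k\in\Z^2_*}(|j|+|k|)^{4p-2m}\lesssim\epsilon^2,
\]
where the sum converges because $2m-4p>4$. For $\epsilon$ small, $\rho+H\le r$.
\end{proof}

\begin{remark}
When $v^u$ and $v^s$ have equal length, $\|\cdot\|_{(p)}$ is equivalent on mean-zero functions to the norm of the space $\mathcal H^p$ of \cite{BH}. Since $\Lfk$ fixes constants, Theorem~\ref{thm:contract} shows that its spectrum on $\mathcal H^p$ outside the closed disc of radius $r$ is the simple eigenvalue $1$, with decay at rate $r^n$ on mean-zero functions. This recovers the spectral gap of \cite[Theorem~3.4]{BH}, for all $\kappa\ge0$. The proof uses only $\|u\|_{C^{m+1}}$, for one integer $m>2p+2$.
\end{remark}

\section{Pulse localization and the shell law}\label{sec:pulse}

In this section $b=e_{k_0}$, $k_n=(A^{-T})^nk_0$ and $\eta=\max\{\epsilon,\kappa\}\le1$. We have $|k_n^s|=\lambda^n|k_0^s|$ and $|k_n^u|=\lambda^{-n}|k_0^u|$. Here $k_0^s\ne0$, since the nonzero integer vectors $k_n$ cannot tend to $0$. Hence
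\begin{equation}\label{eq:kn}
|k_n|\approx\lambda^n .
\end{equation}
Both remaining theorems follow from one estimate: below the radius $\eta^{-\zeta}$, the mass of any set of modes is close to the number of pulses in it.

\begin{proposition}\label{prop:count}
Fix $\delta,\zeta>0$ with $2\delta+\zeta<\frac12$. For $\epsilon$ small, $\kappa\in(0,1]$, and any set $S\subset\{k\in\Z^2:|k|\le\eta^{-\zeta}\}$,
\[
\Big|\,\E\|\Pi_S\,\gfk\|^2-\#\{n\ge0:k_n\in S\}\Big|\lesssim\eta^\delta .
\]
\end{proposition}

\subsection{Proof of Theorems~\ref{thm:pulse} and~\ref{thm:shell}}

For Theorem~\ref{thm:pulse}, take $S$ to be the ball of radius $\eta^{-\zeta}$ with the pulses removed.

For Theorem~\ref{thm:shell}, fix $\delta>0$ with $2\delta+\zeta<\frac12$, and take $S=\{k:L^\ell\le|k|\le L^{\ell+1}\}$. By \eqref{eq:kn}, $\log_\lambda|k_n|=n+O(1)$. The interval $[\ell\log_\lambda L,(\ell+1)\log_\lambda L]$ lies in $[0,\infty)$ and has length $\log_\lambda L$. So $k_n\in S$ for $\log_\lambda L+O(1)$ values of $n\ge0$.\qed

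\subsection{Proof of Proposition~\ref{prop:count}}

Put $\theta=(\delta+\zeta)/(\frac12+\zeta)$. Then $0<\theta<\frac12$ and $\frac\theta2-\zeta(1-\theta)=\delta$. Choose $\gamma<\log\lambda$ so close to $\log\lambda$ that
\[
q:=\lambda^\theta e^{-(1-\theta)\gamma}<1 .
\]
We bound the difference $\psi_n=\varphi_n-e_{k_n}$ in two ways.

\medskip\noindent{\bf Short times.} We have $\psi_0=0$ and
\[
\psi_n=\Lfk\psi_{n-1}+e^{\kappa\Delta}(\Lc_fe_{k_{n-1}}-e_{k_n})+(e^{\kappa\Delta}-1)e_{k_n}.
\]
Since $A^Tk_n=k_{n-1}$, we have $e_{k_n}\circ f=e_{k_{n-1}}e^{2\pi ik_n\cdot u}$. The second term therefore has norm at most
\[
\|e_{k_{n-1}}-e_{k_n}\circ f\|=\|1-e^{2\pi ik_n\cdot u}\|\le2\pi|k_n|\,\|u\|_{C^0}\lesssim\epsilon|k_n| .
\]
The third has norm $1-e^{-4\pi^2\kappa|k_n|^2}\le2\pi\sqrt\kappa\,|k_n|$. As $\Lfk$ is a contraction, \eqref{eq:kn} gives
\begin{equation}\label{eq:short}
\|\psi_n\|\lesssim\sqrt\eta\,\sum_{l=1}^n|k_l|\lesssim\sqrt\eta\,\lambda^n .
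\end{equation}

\noindent{\bf Long times.} By \eqref{eq:kn}, $\|\Pi_Se_{k_n}\|\le\eta^{-\zeta}/|k_n|\lesssim\eta^{-\zeta}\lambda^{-n}$. Together with \eqref{eq:mix}, this gives
\begin{equation}\label{eq:long}
\|\Pi_S\psi_n\|\lesssim\eta^{-\zeta}e^{-\gamma n}.
\end{equation}

\noindent{\bf Conclusion.} Both \eqref{eq:short} and \eqref{eq:long} hold for every $n$. Their weighted geometric mean is
\[
\|\Pi_S\psi_n\|\lesssim(\sqrt\eta\,\lambda^n)^\theta(\eta^{-\zeta}e^{-\gamma n})^{1-\theta}=\eta^\delta q^n .
\]
Since $\varphi_n$ and $e_{k_n}$ have norm at most $1$,
\[
\Big|\,\|\Pi_S\varphi_n\|^2-\|\Pi_Se_{k_n}\|^2\Big|\le2\|\Pi_S\psi_n\|\lesssim\eta^\delta q^n .
\]
Now $\|\Pi_Se_{k_n}\|^2$ equals $1$ if $k_n\in S$ and $0$ otherwise. Sum over $n$ and use \eqref{eq:iso}.\qed

\begin{remark}[The range of shells]\label{rmk:range}
In \cite[Theorem~4.2]{BH} the range is printed as $\ell\le\ell_{\rm crit}=C(|\log\eta|-C')/\log L$, with $C,C'\ge1$. The proof there assumes $\ell+1\le\ell_{\rm crit}$ and yields some positive constant $C$. That is, it bounds the outer radius $L^{\ell+1}$ by a power of $1/\eta$, as Theorem~\ref{thm:shell} does.

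The statement has to be read in this way, and with $C\le\frac12$. Indeed, take $f=f_A$ and $\epsilon\le\kappa$. By Example~\ref{ex:cat}, \eqref{eq:iso} and \eqref{eq:kn}, the total mass is
\[
\E\|\gfk\|^2=\frac{|\log\kappa|}{2\log\lambda}+O(1).
\]
So the shell law fails as $\kappa\to0$ for $\ell=0$ and $L=\kappa^{-\zeta}$, whenever $\zeta>\frac12$. Theorem~\ref{thm:shell} gives every $C<\frac12$. Since $\ell+1\le2\ell$ for $\ell\ge1$, it also covers $1\le\ell\le C|\log\eta|/\log L$ for every $C<\frac14$.
\end{remark}

\end{document}
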